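\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sX}{\mathfrak{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\binf}{\overline{\infty}}
\newcommand{\tinf}{\widetilde{\infty}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Torsion points and the theta divisor via initial forms}
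\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kobayashi and Yamazaki used Anderson's $p$-adic soliton theory
to prove two theorems about $p$-power torsion points
on the theta divisor of a Jacobian variety.
We give short algebraic proofs of both, under fewer hypotheses.
For the first we take initial forms of Laurent expansions,
which reduces the theorem to the fact that
a non-zero polynomial of degree less than $g$ cannot have $g$ roots.
The second follows from Nakayama's lemma.
\end{abstract}

\keywords{Theta divisor, torsion point, Weierstrass semigroup, initial form}
\maketitle

\section{Introduction}

Anderson \cite{Anderson} discovered that
certain points of order $p$ on the Jacobian of a Fermat quotient
never lie on the theta divisor.
His method, the {\it $p$-adic soliton theory},
was applied to a family of hyperelliptic curves in \cite{MY}.
Kobayashi and Yamazaki \cite{KY} then extended it
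to points of order $p^n$ and to more general curves
(see \cite{Yamazaki} for a survey).
Their argument has two main steps:
\begin{enumerate}
\item
All the torsion points in question are constructed
from elements of a $p$-adic loop group,
by means of the Artin-Hasse exponential and the Hasse-Witt matrix.
\item
Anderson's tau function on the $p$-adic Sato Grassmannian
is shown not to vanish at these loops,
by means of its expansion in Schur functions.
\end{enumerate}

The aim of this paper is to prove the main theorems of \cite{KY}
without either step.
We recall the case of Fermat quotients in \S \ref{sect:intro-fermat},
state the general theorems in \S \ref{sect:main},
and describe the method and its sources in \S \ref{sect:method}.
No result of \cite{Anderson}, \cite{KY} or \cite{MY} is used in the proofs.

\subsection{Fermat quotients}\label{sect:intro-fermat}
Throughout the paper, $K$ is a finite extension of $\Q_p$ and $n \in \Z_{>0}$.
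Given a smooth projective geometrically connected curve $X$ over $K$
of genus $g$ and a point $\infty \in X(K)$,
we write $\Jac(X)$ for the group of
classes of invertible sheaves of degree zero, and put
\[
\Theta := \{ \sL \in \Jac(X) ~|~ H^0(X, \sL((g-1)\infty)) \neq 0 \}.
\]
Suppose that $\delta$ is an automorphism of $X$ over $K$
which fixes $\infty$ and has order $d$, where $p \equiv 1 \bmod d$.
Put $\zeta := (t/\delta^* t)(\infty)$ for a uniformizer $t$ at $\infty$.
This is a primitive $d$-th root of unity, so it lies in $\Z_p$
(see \S \ref{sect:auto}).
The group to be studied is
\begin{equation}\label{eq:eigen}
\Jac(X)[p^n]_1 := \{ \sP \in \Jac(X)[p^n] ~|~ \delta^* \sP = \zeta \sP \}.
\end{equation}

\begin{theorem}[Anderson for $n=1$, Kobayashi-Yamazaki in general]
\label{thm:fermat}
Let $d$ be an odd prime dividing $p-1$, and let $1<a<d$.
Let $X$ be the smooth projective curve with affine equation
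$y^d = x^a(x-1)^{d+1-a}$, let $\infty$ be the pole of $x$,
and let $\delta$ multiply $y$ by a primitive $d$-th root of unity.
If $\sL \in \Jac(X)$ is fixed by $\delta^*$, then
$\Jac(X)[p^n]_1 \cap (\Theta - \sL) \subset \{ 0 \}$.
\end{theorem}

For hyperelliptic $X$ this is due to Grant \cite{Grant}.
He also treats $p \equiv -1 \bmod d$, a case not considered here.

\subsection{Main results}\label{sect:main}
Now let $X$ be any curve as above which has
a smooth projective model $\sX$ over the integer ring $O_K$,
and assume $g \geq 1$.
We denote the special fiber by $Y$,
the reduction of $\infty$ by $\binf$,
and the specialization of $\sL \in \Jac(X)$ by $\bar{\sL} \in \Jac(Y)$.
The kernel of specialization is written $\widehat{\Jac}(X)$.
The {\it gap sequence} of $\sL \in \Jac(X)$ is
\[
WG(\sL) := \{ j \in \Z_{\geq 0} ~|~
H^0(X, \sL(j\infty)) = H^0(X, \sL((j-1)\infty)) \},
\]
and $WG(\bar{\sL})$ is defined in the same way using $(Y, \binf)$.

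\begin{theorem}\label{thm:A}
Let $\delta$ be an automorphism of $X$ over $K$ fixing $\infty$,
whose order $d$ satisfies $d \geq 2g+1$ and $p \equiv 1 \bmod d$. Then
\[ \Jac(X)[p^n]_1 \cap \Theta = \{ 0 \}. \]
More generally,
$\Jac(X)[p^n]_1 \cap (\Theta - \sL) \subset \{ 0 \}$
for every $\sL \in \Jac(X)$ such that
$\delta^* \sL = \sL$ or $WG(\sL) = WG(\bar{\sL})$.
\end{theorem}

\begin{theorem}\label{thm:B}
If $Y$ is ordinary and $WG(\sO_Y) = \{ 1, \ldots, g \}$, then
\[ |\, \widehat{\Jac}(X)[p^n] \cap \Theta \,| \leq p^{n(g-1)}. \]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item
Theorem \ref{thm:A} contains \cite[Theorems 1.4 and 4.11]{KY}.
In the first of these, $Y$ is assumed to be ordinary
with $WG(\sO_X)=WG(\sO_Y)$.
We do not use ordinarity,
and the equality of gap sequences is automatic (Lemma \ref{lem:gaps}).
\item
Theorem \ref{thm:B} contains \cite[Theorem 1.5]{KY},
where $n=1$ and $p \geq 2g$.
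\item
The description of the formal group in \cite[Theorem 4.5]{KY}
is a separate result, which we do not reprove.
\end{enumerate}
\end{remark}

\subsection{Initial forms}\label{sect:method}
Here is the idea of the proof of Theorem \ref{thm:A} for $\sL=0$.
Let $S$ be the Weierstrass semigroup at $\infty$.
We expand sections on $\sX$ in powers of $T=1/t$.
On a small $p$-adic circle around $\infty$,
the largest terms of an expansion
define a Laurent polynomial over $k=\bar{\F}_p$, its {\it initial form}.
Initial forms are multiplicative,
and those of functions with no pole outside $\infty$
lie in the semigroup ring $k[S]$.

A non-zero $\sP \in \Jac(X)[p^n]_1$ has trivial specialization.
For a suitable circle, it follows that $\sP^{-1}$ has a section
whose initial form $h \in 1+Tk[T]$ is not in $k[S]$.
The relation $\delta^*\sP = \zeta \sP$ forces $h$ to be
$e^{aT}$ times a unit of $k[S]$, modulo $T^{2g}$.
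If $\sP$ were on $\Theta$, there would be a polynomial $q \neq 0$
of degree less than $g$ such that the coefficients of $e^{aT}q$
vanish at all $g$ gaps, and this is impossible.

Several ingredients have precedents.
Laurent expansions of sections, and the use of equal gap sequences
to get an integral echelon basis, are taken from \cite{Anderson} and \cite{KY}.
The closest earlier statement to our Lemma \ref{lem:support}
is \cite[Lemma 3.8]{KY},
which serves there to distinguish the loops constructed in step (1).
The passage to $k[S]$ is a $p$-adic form of the classical degeneration
to a monomial curve \cite{Pinkham}.
The assertion about $e^{aT}q$ is an elementary form of
the non-vanishing of a Schur function used in
\cite[Lemma 3.5.1]{Anderson} and \cite[Proposition 8.6]{SW}
(for a proof of the latter result for Jacobians by linear systems,
see \cite{BV}).
Reading eigenvalues from gaps goes back to Lewittes \cite{Lewittes},
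and the logarithmic differential in Lemma \ref{lem:kernel}
is the one in \cite{Serre}.
The simplification comes from applying initial forms
directly to sections of a given sheaf,
so that no torsion point has to be constructed
and no tau function is needed.

\subsection{Notation}
We write $\fm$ for the maximal ideal of $O_K$ and $\F = O_K/\fm$.
We fix an algebraic closure $\bar{K}$,
with absolute value $|\cdot|$ and residue field $k$.
The image of $\zeta$ in $\F$ is again called $\zeta$.
The group law of $\Jac(X)$ is written as $+$ or $\otimes$.
For $S \subset \Z_{\geq 0}$, we let $k[S] \subset k[T]$ be
the span of the $T^s$ with $s \in S$.

\section{Gap sequences and semigroup rings}

\subsection{Non-gaps}\label{sect:nongaps}
For $\sL \in \Jac(X)$ put $S(\sL) := \Z_{\geq 0} \setminus WG(\sL)$.
This is the set of $j$ for which $\sL(j\infty)$
has a global section not vanishing at $\infty$.
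By the Riemann-Roch theorem,
$WG(\sL)$ consists of $g$ integers in $[0, 2g-1]$.
Multiplication of sections shows that
$S(\sO_X) + S(\sL) \subset S(\sL)$;
in particular $S(\sO_X)$ is a semigroup containing $0$.
The same notation and facts apply to $Y$.

\subsection{A statement about polynomials}

\begin{proposition}\label{prop:poly}
Let $S=S(\sO_X)$ and $S'=S(\sL)$ with $\sL \in \Jac(X)$.
Suppose that $p \geq 2g$, that $\zeta \in k^*$ has order at least $2g-1$,
and that $m \in \Z_{>0}$ satisfies $m=-\zeta$ in $k$.
Let $h \in 1+Tk[T]$ be such that
\[ h(T) \notin k[S], \qquad h(\zeta T)\, h(T)^m \in k[S]. \]
If $q \in k[T]$ has degree less than $g$ and $hq \in k[S']$, then $q=0$.
\end{proposition}

\begin{proof}
Membership in $k[S]$ or $k[S']$ depends only on the class modulo $T^{2g}$,
so we work in $k[T]/(T^{2g})$.
As $(2g-1)!$ is invertible, the truncated series $\exp$ and $\log$
are mutually inverse isomorphisms between the groups $(T)$ and $1+(T)$.
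Being polynomials, they preserve the subalgebra defined by $k[S]$.
Write $\log h = \sum_{j=1}^{2g-1} a_j T^j$. Then
\[
\sum_{j=1}^{2g-1} (\zeta^j - \zeta)\, a_j T^j
= \log \big( h(\zeta T)\, h(T)^m \big) \in k[S].
\]
Since $\zeta^j \neq \zeta$ for $2 \leq j \leq 2g-1$,
we get $a_j=0$ for all $j \notin S$ other than $j=1$.
Thus $h = e^{aT} u$, where $a=a_1$ and $u, u^{-1} \in k[S]$.
We have $a \neq 0$ because $h \notin k[S]$,
and $e^{aT} q = u^{-1} hq \in k[S']$ because $S+S' \subset S'$.

Write $q = \sum_{i<g} q_i T^i$.
For $0 \leq j \leq 2g-1$, the coefficient of $T^j$ in $e^{aT}q$ is
\[
\frac{a^j}{j!}\, Q(j), \qquad \text{where} \quad
Q(x) := \sum_{i<g} q_i\, a^{-i}\, x(x-1) \cdots (x-i+1).
\]
So $Q$ vanishes at the $g$ elements of $WG(\sL)$,
which are distinct in $k$.
Its degree is less than $g$, whence $Q=0$ and $q=0$.
\end{proof}

\section{$p$-adic initial forms}

\subsection{Expansions of sections}\label{sect:expansion}
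Since $\sX$ is regular and $Y$ is an irreducible principal divisor,
we have $\Pic(\sX)=\Pic(X)$,
and we regard each $\sL \in \Jac(X)$ as a sheaf on $\sX$.
Let $\tinf$ be the closure of $\infty$ in $\sX$,
and let $t \in \sO_{\sX, \binf}$ be an equation for it.
Then $\hat{\sO}_{\sX, \binf} = O_K[[t]]$. Put $T:=1/t$ and
\[
V_N(\sL) := H^0(\sX, \sL(N \tinf)), \qquad V(\sL) := \bigcup_N V_N(\sL).
\]
After choosing a generator of the stalk $\sL_{\binf}$,
we identify each $f \in V(\sL)$ with its expansion
$\sum_j f_j T^j \in O_K[[t]][T]$.
Another generator multiplies all expansions by a unit of $O_K[[t]]$.
Let $\deg f$ be the largest $j$ with $f_j \neq 0$.

A section on $X$ extends to $\sX$ after multiplication by a power of $p$.
Hence the degrees of the non-zero elements of $V(\sL)$ form the set $S(\sL)$,
and $\sL \in \Theta$ if and only if $V_{g-1}(\sL) \neq 0$.
The series $f \bmod \fm$ is the expansion of $f|_Y$,
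so it is zero or has degree in $S(\bar{\sL})$.
For $N \geq 2g-1$ we have $H^1(Y, \bar{\sL}(N\binf))=0$,
and cohomology and base change gives
\begin{equation}\label{eq:basechange}
V_N(\sL) \cong O_K^{N+1-g}, \qquad
V_N(\sL) \otimes \F = H^0(Y, \bar{\sL}(N \binf)).
\end{equation}

\begin{lemma}\label{lem:basis}
Let $\sL \in \Jac(X)$ and $S=S(\bar{\sL})$.
The map $f \mapsto (f_s)_{s \in S}$ is an isomorphism
$V(\sL) \to \bigoplus_{s \in S} O_K$.
\end{lemma}

\begin{proof}
For $N \geq 2g-1$, the map $V_N(\sL) \to O_K^{S \cap [0,N]}$
goes between free modules of the same rank.
It is injective modulo $\fm$ by \eqref{eq:basechange},
since a non-zero section on $Y$ has its degree in $S$.
It is therefore bijective.
\end{proof}

Let $(e_s)_{s \in S}$ be the resulting basis of $V(\sL)$.
Thus $T^s$ has coefficient $1$ in $e_s$,
and no other exponent from $S$ occurs in $e_s$.

\subsection{The initial form}
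Fix $c \in \bar{K}$ with $0<|c|<1$,
and give a term $aT^j$ the {\it weight} $|a c^{-j}|$.
Let $f \in O_K[[t]][T]$ be non-zero.
The weights of its terms tend to $0$ as $j \to -\infty$.
We may therefore divide $f(T/c) = \sum_j f_j c^{-j} T^j$
by a coefficient of largest absolute value and reduce.
The result is a non-zero Laurent polynomial
\[ \ini(f) \in k[T, T^{-1}], \]
the {\it initial form} of $f$.
Its exponents are those of the heaviest terms of $f$.
It is defined up to a factor in $k^*$,
and equalities between initial forms are understood in this sense.
Reduction is a ring homomorphism and $k[T,T^{-1}]$ is a domain, so
\begin{equation}\label{eq:mult}
\ini(ff') = \ini(f) \ini(f').
\end{equation}
The other properties we need come from one observation:
\begin{equation}\label{eq:lighter}
\text{if $a \neq 0$, $|b| \leq |a|$ and $i<j$,
then $bT^i$ is strictly lighter than $aT^j$.}
\end{equation}
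It shows that a unit of $O_K[[t]]$ has initial form $1$.
Hence {\it the initial form of an element of $V(\sL)$
does not depend on the generator of $\sL_{\binf}$.}
Next let $\zeta \in O_K^*$ and $u \in 1+tO_K[[t]]$.
Substituting $\zeta T u$ for $T$ turns $f_jT^j$ into
$f_j \zeta^j T^j$ plus terms which are lighter by \eqref{eq:lighter}. Hence
\begin{equation}\label{eq:subst}
\ini \big( f(\zeta T u) \big) = \ini(f)(\zeta T).
\end{equation}

\begin{lemma}\label{lem:support}
If $\sL \in \Jac(X)$ satisfies $WG(\sL)=WG(\bar{\sL})$,
then $\ini(f) \in k[S(\sL)]$ for every non-zero $f \in V(\sL)$.
\end{lemma}

\begin{proof}
Put $S=S(\sL)=S(\bar{\sL})$.
The degree of $e_s$ lies in $S$, so it is $s$.
Thus $e_s$ is $T^s$ plus terms of lower degree with coefficients in $O_K$.
Since $f = \sum_{s \in S} f_s e_s$, it follows from \eqref{eq:lighter} that
$\ini(f) = \ini(\sum_{s \in S} f_s T^s)$.
\end{proof}

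\section{Curves over $p$-adic fields}

\subsection{Proof of Theorem \ref{thm:B}}
This proof uses only the notation of \S \ref{sect:expansion}
and standard facts on Jacobians and symmetric powers \cite{Milne}.
The completed local ring of the symmetric power $\sX^{(g)}$ at $g\binf$ is
$O_K[[x_1, \ldots, x_g]]$, where $x=(x_1, \ldots, x_g)$
corresponds to the divisor
\[ D_x : \quad t^g + x_1 t^{g-1} + \cdots + x_g = 0 \]
in the formal neighborhood of $\binf$.
Consider the map $D \mapsto \sO(D - g\tinf)$
from $\sX^{(g)}$ to the Jacobian of $\sX$.
On the special fiber, its differential at $g\binf$ is the boundary map
$H^0(Y, \sO_Y(g\binf)/\sO_Y) \to H^1(Y, \sO_Y)$.
This is bijective, because $h^0(Y, \sO_Y(g\binf))=1$ by hypothesis.
So $x_1, \ldots, x_g$ are coordinates on the formal group of the Jacobian,
and $x \mapsto \sO_X(D_x - g\infty)$ is a bijection
$\fm^{\oplus g} \to \widehat{\Jac}(X)$.
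By semicontinuity $h^0(X, \sO_X(D_x))=1$.
Therefore $\sO_X(D_x - g\infty) \in \Theta$
if and only if $D_x$ contains $\infty$, that is, $x_g=0$.

The points to be counted thus give distinct $O_K$-algebra homomorphisms
$B \to K$, where
\[
B := O_K[[x_1, \ldots, x_g]] \big/
(x_g,\ [p^n]^*x_1, \ldots, [p^n]^*x_g).
\]
As $Y$ is ordinary, multiplication by $p^n$ on its Jacobian is
the $n$-th relative Frobenius followed by an \'etale isogeny.
Modulo $\fm$, the $[p^n]^*x_i$ therefore generate the same ideal
as the $x_i^{p^n}$, and $\dim_{\F} B/\fm B = p^{n(g-1)}$.
The noetherian local ring $B$ is $\fm$-adically separated
and $O_K$ is complete.
By Nakayama's lemma for complete rings \cite[Theorem 8.4]{Matsumura},
the $O_K$-module $B$ is generated by $p^{n(g-1)}$ elements.
Distinct homomorphisms $B \to K$ are linearly independent,
so there are at most $p^{n(g-1)}$ of them.
\qed

\subsection{The action of the automorphism}\label{sect:auto}
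Let $\delta$ have order $d$ dividing $p-1$ and fix $\infty$.
It extends to $\sX$, which is the minimal regular model of $X$.
As it preserves $\tinf$, we have
\begin{equation}\label{eq:deltaT}
\delta^* T = \zeta T u, \qquad u \in 1+tO_K[[t]].
\end{equation}
In characteristic zero, a substitution $t \mapsto t+bt^r+\cdots$
with $b \neq 0$ and $r \geq 2$ has infinite order.
So $\zeta$ has exact order $d$ in $K^*$.
Because $d$ divides $p-1$, it lies in $\Z_p$ and also has order $d$ in $\F^*$.

For the rest of this section we assume $d \geq 2g+1$.
We choose $m \in \Z_{>0}$ with $m \equiv -\zeta \bmod p^n$, so that
\begin{equation}\label{eq:relation}
\delta^* \sP + m \sP = 0 \qquad \text{for all } \sP \in \Jac(X)[p^n]_1.
\end{equation}

\begin{lemma}\label{lem:gaps}
If $\sL \in \Jac(X)$ and $\delta^*\sL = \sL$,
then $WG(\sL)=WG(\bar{\sL})$.
\end{lemma}

\begin{proof}
An isomorphism $\delta^*\sL \cong \sL$ on $\sX$
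gives an automorphism of $V_{2g-1}(\sL)$ of the form
$f \mapsto w\, \delta^* f$ with $w \in O_K[[t]]^*$.
We scale it so that $w$ has constant term $1$.
On $X$ as well as on $Y$, it then multiplies the leading coefficient
of a section of degree $j$ by $\zeta^j$.
Computing its characteristic polynomial on both fibers,
we obtain from \eqref{eq:basechange}
\[
\prod_{j \in S(\sL),\ j<2g} (x-\zeta^j)
\equiv \prod_{j \in S(\bar{\sL}),\ j<2g} (x-\zeta^j) \pmod{\fm}.
\]
The lemma follows, since $1, \zeta, \ldots, \zeta^{2g-1}$
are distinct in $\F$.
\end{proof}

\begin{lemma}\label{lem:kernel}
Every $\sP \in \Jac(X)[p^n]_1$ has $\bar{\sP}=0$.
\end{lemma}

\begin{proof}
Otherwise a multiple of $\bar{\sP}$ has order $p$.
Represent it by a divisor $D$ on $Y$, and write $pD = \dv(\phi)$.
The differential $\omega = d\phi/\phi$ is regular.
It is non-zero, for $D$ would be principal if $\phi$ were a $p$-th power.
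By \eqref{eq:relation}, $\delta^*(\phi)\, \phi^m$ is
a constant times a $p$-th power, so $\delta^*\omega = -m\omega = \zeta\omega$.
Let $r$ be the order of $\omega$ at $\binf$.
Comparing leading terms gives $\zeta^{-r-1} = \zeta$.
This is absurd, because $2 \leq r+2 \leq 2g < d$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
Since $0 \in \Theta$, it is enough to prove the second assertion.
By Lemma \ref{lem:gaps}, both $\sO_X$ and $\sL$
satisfy the hypothesis of Lemma \ref{lem:support}.
Put $S=S(\sO_X)=S(\sO_Y)$, and let $\sP \in \Jac(X)[p^n]_1$ be non-zero.

By Lemma \ref{lem:kernel}, the sheaf $\sP^{-1}$ specializes to $\sO_Y$.
So Lemma \ref{lem:basis} provides a section
\[
f = e_0 = 1 + \sum_{j \in \Z \setminus S} f_j T^j \in V(\sP^{-1}).
\]
The degree of $f \bmod \fm$ lies in $S$, hence is $0$.
Thus $|f_j|<1$ for all $j>0$.
On the other hand $\deg f>0$,
since a non-trivial sheaf of degree zero has no non-zero global section.
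We can therefore take initial forms with respect to a $c \in \bar{K}$ with
\[ |c| = \max_{j>0} |f_j|^{1/j}. \]
The largest weight of a term of $f$ is then $1$.
It is attained at $j=0$ and at some gap $j>0$, but at no $j<0$.
So we may normalize $h := \ini(f)$ to satisfy
\[ h \in 1+Tk[T], \qquad h \notin k[S]. \]
By \eqref{eq:relation}, the product $\delta^*(f)\, f^m$ belongs to $V(\sO_X)$.
Lemma \ref{lem:support}, with
\eqref{eq:mult}, \eqref{eq:subst} and \eqref{eq:deltaT}, gives
\[ h(\zeta T)\, h(T)^m \in k[S]. \]

Suppose that $\sP + \sL \in \Theta$.
Take a non-zero $v \in V_{g-1}(\sP \otimes \sL)$ and put $q := \ini(v)$.
Then $fv \in V(\sL)$, so $hq \in k[S(\sL)]$ by Lemma \ref{lem:support}.
As $h(0)=1$, this shows that $q$ has no negative exponent.
So $q$ is a non-zero polynomial of degree less than $g$.
Since $p>d>2g$, this contradicts Proposition \ref{prop:poly}.
\qed

\begin{remark}
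The statement of \cite[Theorem 1.4]{KY} also notes that
$\Jac(X)[p^n]_1 \cong \Z/p^n\Z$ for large $K$.
We have not needed this, but here is the reason.
Regular differentials vanish at $\infty$ to the orders $\mu-1$
with $\mu \in WG(\sO_X)$,
so $\delta^*$ acts on them with eigenvalues $\zeta^{-\mu}$.
By the Hodge decomposition,
its eigenvalues on the $p$-adic Tate module are the $\zeta^{\pm \mu}$.
Among these $\zeta$ occurs exactly once,
because $1 \in WG(\sO_X) \subset [1, 2g-1]$ and $d>2g$.
As $d$ divides $p-1$, the Tate module is the direct sum of its eigenspaces,
and the claim follows.
\end{remark}

\section{Examples}

\subsection{Proof of Theorem \ref{thm:fermat}}
The curve is a cyclic cover of $\mathbb{P}^1$ of degree $d$,
totally ramified over $0, 1, \infty$ and unramified elsewhere.
It has genus $g=(d-1)/2$, and it has good reduction because $p \nmid d$.
The automorphism $\delta$ fixes $\infty$ and has order $d=2g+1$,
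so Theorem \ref{thm:A} applies.
\qed

\subsection{A hyperelliptic curve}
Theorem \ref{thm:A} also covers translates which are not fixed by $\delta^*$.

\begin{example}
Let $g \geq 2$ and $p \equiv 1 \bmod 4g$,
and let $X$ be the curve $y^2=x^{2g+1}+x$.
A primitive $4g$-th root of unity $\zeta$ defines an automorphism
$\delta(x,y)=(\zeta^2 x, -\zeta y)$ of order $4g$.
Take points $Q_i=(a_i, b_i) \in O_K^2$ on $X$ for $1 \leq i \leq s$,
where $s \leq g$ and the $a_i$ are distinct modulo $\fm$.
Put $\sL = \sO_X(Q_1+\cdots+Q_s - s\infty)$.

Let $b \in O_K[x]$ be the polynomial of degree less than $s$
with $b(a_i)=b_i$.
On both fibers, the functions $x^j$ and $x^j(y+b(x))/\prod_i (x-a_i)$
for $j \geq 0$ give the non-gaps $s+2j$ and $2g+1-s+2j$.
These omit exactly $g$ non-negative integers, so $WG(\sL)=WG(\bar{\sL})$.
Hence
\[ \Jac(X)[p^n]_1 \cap (\Theta - \sL) \subset \{ 0 \}. \]
For large $K$, these $\sL$ include all $2$-torsion points,
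as well as $\sO_X(Q-\infty)$ for every point $Q$ with integral coordinates.
We thus obtain \cite[Theorems 1.1 and 1.2]{MY} with $p^n$ in place of $p$,
as asked in \cite[Remark 1.3 (3)]{MY}.
\end{example}

\end{document}
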